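\documentclass[12pt]{amsart}

\usepackage[left=3cm,right=3cm,bottom=2cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\X{\mathcal{X}}
\def\ZZZ{\mathbb{Z}}
\def\RRR{\mathbb{R}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\simp{\operatorname{sim}}
\def\dv{\operatorname{\underline{dim}}}

\begin{document}

\title[Hom-configurations: a direct proof]{Hom-configurations and positive
noncrossing partitions: a direct proof}
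\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Q$ be a Dynkin quiver. Coelho Sim\~oes showed that the maximal Hom-free
sets in the orbit category $\D^b(Q)/\tau[2]$ correspond bijectively to periodic
combinatorial configurations, to certain $\Hom_{\leq 0}$-configurations, to
sincere Hom-free sets of modules, and to positive noncrossing partitions. We
give a short, case-free proof of the whole theorem from textbook facts about
Dynkin quivers. The main step is to choose an extremal object and examine one
triangle. No reduction to smaller quivers, approximation theory, braid group
action or enumeration is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Dynkin quiver $Q$ with $n$ vertices and an algebraically closed field $K$.
Write $\D=\D^b(Q)$ for the bounded derived category of $KQ$ and $\tau$ for its
Auslander--Reiten translation, and put $\C=\D/\tau[2]$. A set of indecomposable
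objects is \emph{Hom-free} when there is no nonzero morphism between two
distinct members. The maximal Hom-free sets in $\C$ are called
\emph{Hom-configurations}.

Coelho Sim\~oes \cite{CS} related them to three earlier notions: the
combinatorial configurations of Riedtmann \cite{Riedtmann}, the
$\Hom_{\leq 0}$-configurations of Buan, Reiten and Thomas \cite{BRT}, and those
noncrossing partitions \cite{Bessis,BW2} which Reading \cite{Reading} matched
with positive clusters. Her original argument identifies the two-sided
perpendicular category of an object of $\C$ with the orbit category of a smaller
quiver, and runs inductions with reflection functors. It reaches noncrossing
partitions through the braid group action on exceptional sequences and the
theorems of Ingalls--Thomas \cite{IT} and Igusa--Schiffler \cite{IS}. It reaches
combinatorial configurations by comparing cardinalities, one Dynkin type at a
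time, with the classification in \cite{BLR}.

Parts of her theorem have since received other proofs, often in greater
generality. Buan, Reiten and Thomas \cite[Theorems 8.4 and 8.5]{BRT} compare
$\Hom_{\leq 0}$-configurations with periodic combinatorial configurations. Iyama
and Jin \cite{IJ} and Coelho Sim\~oes, Pauksztello and Ploog \cite{CSPP} treat
all negative cluster categories, by way of silting theory and functorially
finite hearts respectively. These two papers start from simple-minded systems.
The passage to such systems from maximal Hom-free sets is a further step, for
which one can use the torsion pairs of Dugas \cite{Dugas}; see \cite{CSP,GLYZ}.

Our purpose is to prove the complete statement without any of these results. The
definitions are recalled in the sections where they are used.

\begin{thm}[\cite{CS}]\label{main}
For every Dynkin quiver $Q$ there are explicit bijections between:
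\begin{enumerate}
\item the Hom-configurations in $\C$;
\item the $\Hom_{\leq 0}$-configurations which lie in $\D^{(\geq 0)-}_{\leq 1}$;
\item the periodic combinatorial configurations in $\D$;
\item the sincere Hom-free sets of $KQ$-modules;
\item the positive noncrossing partitions of the Weyl group $W_Q$.
\end{enumerate}
\end{thm}

We begin with the comparison of (1) and (3), which comes last in \cite{CS}. If a
periodic Hom-free set fails Riedtmann's condition, a suitable rightmost witness
of the failure can be added to it. Once Riedtmann's condition is available, we
test it on a few objects and find that a Hom-configuration has the form
$\A\cup\B[1]$, where
\[
\B=\{\text{simple objects of }\A^\perp\},\qquad
\A=\{\text{simple objects of }{}^\perp\B\}.
\]
The first equality gives the bijection with (4) and, after a rank count, the
bijection with (2). The second gives the injectivity of the map to (5). The rest
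is linear algebra.

Several ideas are borrowed. The closest precedent for the main step is
\cite[Lemmas 4.6 and 4.7]{Dugas}, used for a similar purpose in \cite{GLYZ}.
There an object orthogonal to a set on one side is made orthogonal on both sides
by a minimal approximation from the extension closure of the set. Our extremal
choice dispenses with the extension closure and with approximations. Riedtmann's
condition is also tested on shifted modules in \cite[Section 8.3]{BRT}. The maps
to (2), (3), (4) and (5) are those of \cite{CS}, the last being a restriction of
the map of \cite{IT}. Lemma \ref{span} is the standard projection along an
exceptional sequence \cite{Bondal}. Lemma \ref{wall} is a case of Wall's
parametrization of isometries \cite{Wall} (see also \cite{BW1,MP}), and for
exceptional sequences its formula is in \cite[Proposition 2.4]{HK}. Both lemmas
are proved below.

Section \ref{sectool} fixes notation and compares (1) with (3). Sections
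\ref{secsincere} and \ref{secBRT} compare (1) with (4) and with (2). Section
\ref{secpositive} compares (4) with (5).

\section{Combinatorial configurations -- Main tool}\label{sectool}

Modules are finite-dimensional representations of $Q$, and indecomposable
objects are taken up to isomorphism. The simple, indecomposable projective and
indecomposable injective modules at a vertex $i$ are $S_i$, $P_i$ and $I_i$. An
unadorned $\Hom$ is taken in $\D$, and $(-)^*$ is the $K$-dual. For a set $\T$,
the equation $\Hom(Y,\T)=0$ means that $\Hom(Y,X)=0$ for every $X\in\T$, and
similarly in the other variable.

The following facts, for which see \cite{ASS,Happel}, are all the representation
theory that we assume.

\begin{enumerate}[(F1)]
\item Each object of $\D$ is a finite direct sum of indecomposables $M[d]$,
where $M$ is an indecomposable module. We call $d$ the \emph{degree} of $M[d]$.
The space $\Hom(M[d],N[e])=\Ext^{e-d}(M,N)$ is zero unless $e-d\in\{0,1\}$.
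\item The autoequivalence $\nu=\tau[1]$ satisfies
$\Hom(Y,\nu X)\cong\Hom(X,Y)^*$. We have $\tau P_i=I_i[-1]$, and $\tau$ maps the
nonprojective indecomposable modules bijectively onto the noninjective ones.
\item There are finitely many indecomposable modules, each with endomorphism
ring $K$. They can be totally ordered so that $\Hom(M,N)\neq0$ implies
$M\leq N$, and $\Ext^1(M,N)\neq0$ implies $N<M$.
\item On $V=\RRR^n$ there is a bilinear form with
\[
\langle\dv M,\dv N\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N).
\]
The form $(x,y)=\langle x,y\rangle+\langle y,x\rangle$ is positive definite. The
map $\dv$ is a bijection from the indecomposable modules to the positive roots
of the root system with simple roots $\dv S_i$.
\end{enumerate}

Fix an order as in (F3), and extend it to the indecomposables of $\D$ by
comparing degrees first. Then $\Hom(X,Y)\neq0$ still implies $X\leq Y$. Put
$F=\tau[2]=\nu[1]$, so that
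\begin{equation}\label{serre}
\Hom(Y,FX)\cong\Hom(X[1],Y)^*.
\end{equation}
The indecomposable objects of $\C$ are the $F$-orbits of those of $\D$, and
$\Hom_\C(X,Y)=\bigoplus_{k\in\ZZZ}\Hom(X,F^kY)$. Let $\E$ consist of the
indecomposable modules together with the shifts $N[1]$ of the noninjective
indecomposable modules.

\begin{lemma}\label{domain}
Every $F$-orbit of indecomposables meets $\E$ exactly once and is Hom-free in
$\D$. For $X,Y\in\E$,
\begin{equation}\label{homC}
\Hom_\C(X,Y)\cong\Hom(X,Y)\oplus\Hom(Y[1],X)^*.
\end{equation}
\end{lemma}

\begin{proof}
By (F2), $F$ raises each degree by $1$ or $2$, and it maps the set $\Sigma$ of
indecomposables of nonnegative degree onto $\Sigma\setminus\E$. So $\E$ contains
just the first member of each orbit to lie in $\Sigma$. Let $X,Y\in\E$. If
$k<0$, then $F^kY$ has negative degree and $\Hom(X,F^kY)=0$. If $k\geq1$, then
$\Hom(X,F^kY)$ is dual to $\Hom(F^{k-1}Y[1],X)$, which vanishes for $k\geq2$ by
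degree. This gives \eqref{homC}. For $X=Y$ the term $k=1$ vanishes as well, so
orbits are Hom-free.
\end{proof}

\begin{definition}
A set $\T$ of indecomposables of $\D$ is \emph{periodic} if $F\T=\T$. It is a
\emph{combinatorial configuration} if it is Hom-free and $\Hom(Z,\T)\neq0$ for
every indecomposable $Z\in\D$.
\end{definition}

By Lemma \ref{domain}, taking the union of the orbits identifies the Hom-free
sets in $\C$ with the periodic Hom-free sets in $\D$. The next theorem therefore
gives the bijection between (1) and (3).

\begin{thm}\label{tool}
A periodic Hom-free set $\T$ in $\D$ is maximal among periodic Hom-free sets if
and only if it is a combinatorial configuration.
\end{thm}

\begin{proof}
Nothing can be added to a combinatorial configuration, by definition.
Conversely, suppose that $\T$ is not one, so that the class
\[
\N=\{Y\in\D\mid\Hom(Y,\T)=0\}=\{Y\in\D\mid\Hom(\T[1],Y)=0\}
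\]
contains an indecomposable $Z$. The two descriptions of $\N$ agree by
\eqref{serre} and periodicity. The indecomposables $Y\in\N$ with
$\Hom(Z,Y)\neq0$ include $Z$, and are finite in number by (F1) and (F3). Let $Y$
be the greatest of them. We claim that $\Hom(\T,Y)=0$.

If not, choose $X\in\T$ and a triangle
\[
X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }Y'\longrightarrow X[1]
\]
with $f\neq0$. Each $X'\in\T$ gives an exact sequence
\[
0=\Hom(X'[1],Y)\to\Hom(X'[1],Y')\to\Hom(X'[1],X[1])\to\Hom(X'[1],Y[1]).
\]
The last map is injective: its domain is zero if $X'\neq X$, and otherwise is
spanned by the identity, whose image is $\pm f[1]$. Hence $Y'\in\N$.

Take a nonzero $h\colon Z\to Y$. It does not factor through $f$, because
$\Hom(Z,X)=0$, and so $gh\neq0$. Thus $g'h\neq0$ for some component
$g'\colon Y\to Y''$ of $g$, where $Y''$ is an indecomposable summand of $Y'$.
Now $Y''\in\N$, $\Hom(Z,Y'')\neq0$ and $Y\leq Y''$. The choice of $Y$ forces
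$Y''=Y$, so $g'$ is a nonzero scalar. This contradicts $g'f=0$ and proves the
claim.

So $Y\notin\T$, and there are no nonzero maps between $Y$ and $\T$ in either
direction. By periodicity the same holds for every $F^kY$. The orbit of $Y$ is
Hom-free by Lemma \ref{domain}, so it can be added to $\T$.
\end{proof}

\begin{cor}\label{cover}
If $\T$ is a Hom-configuration in $\C$, then each indecomposable $Z\in\C$ has a
nonzero morphism to some member of $\T$, and one from some member of $\T$.
\end{cor}

\begin{proof}
Lift to $\D$ and apply Theorem \ref{tool} to $Z$ and to $\nu^{-1}Z$, using
$\Hom(X,Z)\cong\Hom(\nu^{-1}Z,X)^*$.
\end{proof}

\section{Hom-configurations vs sincere Hom-free sets}\label{secsincere}

From now on we represent the indecomposables of $\C$ in $\E$. A subset of $\E$
is written $\A\cup\B[1]$, where $\A$ and $\B$ are sets of indecomposable modules
and no member of $\B$ is injective. For modules $M,M',N,N'$ with
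$M,M',N[1],N'[1]\in\E$, formula \eqref{homC} reads
\begin{equation}\label{table}
\begin{aligned}
\Hom_\C(M,M')&\cong\Hom(M,M'), &\quad \Hom_\C(M,N[1])&\cong\Ext^1(M,N),\\
\Hom_\C(N[1],N'[1])&\cong\Hom(N,N'), & \Hom_\C(N[1],M)&\cong\Hom(M,N)^*.
\end{aligned}
\end{equation}

The \emph{perpendicular categories} of sets of modules $\A$ and $\B$ are the
full subcategories of modules
\begin{align*}
\A^\perp&=\{N\mid\Hom(\A,N)=0=\Ext^1(\A,N)\},\\
{}^\perp\B&=\{M\mid\Hom(M,\B)=0=\Ext^1(M,\B)\}.
\end{align*}
Such a category $\U$ is closed under direct sums and summands. It contains the
image of each of its morphisms, since the image is both a submodule and a
quotient and $\Ext^2=0$. By the long exact sequences it then contains the kernel
and the cokernel. So $\U$ is abelian, its objects have finite length, and the
set $\simp\U$ of its simple objects is Hom-free. Comparing with \eqref{table},
\begin{equation}\label{free}
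\A\cup\B[1]\text{ is Hom-free in }\C
\iff \A,\B\text{ are Hom-free and }\B\subseteq\A^\perp.
\end{equation}

\begin{definition}
A set of modules is \emph{sincere} if every vertex of $Q$ is in the support of
one of its members. A sequence $(E_1,\ldots,E_r)$ of indecomposable modules is
\emph{exceptional} if $\Hom(E_i,E_j)=0=\Ext^1(E_i,E_j)$ whenever $i<j$.
\end{definition}

The order convention is that of \cite{CS}. Since
$\Hom(P_i,M)\cong M_i\cong\Hom(M,I_i)^*$, the category $\A^\perp$ contains no
$I_i$ when $\A$ is sincere. By (F3), indecomposable modules $M,N$ satisfy
$\langle\dv M,\dv M\rangle=1$, and
\begin{equation}\label{euler}
\langle\dv M,\dv N\rangle=0\iff\Hom(M,N)=0=\Ext^1(M,N).
\end{equation}
The dimension vectors of an exceptional sequence thus have a unitriangular Gram
matrix for $\langle-,-\rangle$, and are linearly independent.

By (F3) again, a Hom-free set of modules listed in increasing order is an
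exceptional sequence, and we always list it in this way. If $\A\cup\B[1]$ is
Hom-free in $\C$, then \eqref{free} shows that the concatenation $(\A,\B)$ is
exceptional. In particular, \emph{a Hom-free set in $\C$ has at most $n$
elements}.

\begin{lemma}\label{simples}
Let $\X$ be a Hom-free set in a perpendicular category $\U$. If every
$S\in\simp\U$ admits nonzero maps $X\to S$ and $S\to X'$ with $X,X'\in\X$, then
$\X=\simp\U$.
\end{lemma}

\begin{proof}
The first map is surjective and the second is injective, so their composite is
nonzero. Hence $X=X'$, the composite is invertible, and $S=X\in\X$. Conversely,
each member of $\X$ has a simple subobject in $\U$. This subobject belongs to
the Hom-free set $\X$, so it is the member itself.
\end{proof}

\begin{lemma}\label{span}
If $\A$ is a Hom-free set of modules, then the dimension vectors of
$\A\cup\simp\A^\perp$ span $V$.
\end{lemma}

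\begin{proof}
Let $\A=(M_1,\ldots,M_r)$ and let $Z_0$ be any module. For $i=1,\ldots,r$, let
$Z_i$ be the cone of the evaluation map
\[
\bigoplus_{k\in\ZZZ}\Hom(M_i[k],Z_{i-1})\otimes_K M_i[k]\longrightarrow Z_{i-1}.
\]
Every functor $\Hom(M_i[l],-)$ takes this map to an isomorphism, and for $j<i$
every functor $\Hom(M_j[l],-)$ vanishes on its domain. By induction,
$\Hom(M_j[l],Z_i)=0$ for all $j\leq i$ and all $l$. So $Z_r$ is a sum of shifts
of modules in $\A^\perp$, and its class in $K_0(\D)\otimes\RRR=V$ is a
combination of the classes of $\simp\A^\perp$. That class differs from $\dv Z_0$
by a combination of the $\dv M_i$.
\end{proof}

\begin{prop}\label{structure}
For a Hom-free set $\T=\A\cup\B[1]$ in $\C$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\T$ is a Hom-configuration;
\item $\A$ is sincere and $\B=\simp\A^\perp$;
\item $\T$ has $n$ elements.
\end{enumerate}
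When they hold, we also have $\A=\simp{}^\perp\B$.
\end{prop}

\begin{proof}
Assume (a). We apply Corollary \ref{cover} and \eqref{table} three times.

First, $P_i$ has no nonzero map to $\B[1]$ in $\C$, so $\Hom(P_i,\A)\neq0$. Thus
$\A$ is sincere.

Next let $S\in\simp\A^\perp$. As $\A$ is sincere, $S$ is not injective and
$S[1]\in\E$. There are no nonzero maps in $\C$ between $S[1]$ and $\A$, so $S$
has nonzero maps to and from $\B$. Lemma \ref{simples} gives $\B=\simp\A^\perp$,
and (b) holds.

Finally let $S\in\simp{}^\perp\B$. There are no nonzero maps in $\C$ between $S$
and $\B[1]$, so $S$ has nonzero maps to and from $\A$. Lemma \ref{simples} gives
$\A=\simp{}^\perp\B$.

Lemma \ref{span} shows that (b) implies (c). The bound of $n$ on the size of a
Hom-free set shows that (c) implies (a).
\end{proof}

\begin{thm}\label{sincere}
The map $\A\mapsto\A\cup(\simp\A^\perp)[1]$ is a bijection from the sincere
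Hom-free sets of modules to the Hom-configurations in $\C$. Moreover, a sincere
Hom-free set $\A$ is determined by $\A^\perp$.
\end{thm}

\begin{proof}
For $\A$ sincere and Hom-free, $\B=\simp\A^\perp$ contains no injective. So
$\A\cup\B[1]$ lies in $\E$, and it is Hom-free by \eqref{free}. Both assertions
now follow from Proposition \ref{structure}, the second because
$\A=\simp{}^\perp\B$.
\end{proof}

\section{Hom-configurations vs $\Hom_{\leq 0}$-configurations}\label{secBRT}

We identify a basic object of $\D$ with the set of its indecomposable summands.

\begin{definition}[\cite{BRT}]
A set $\T$ of indecomposables of $\D$ is a
\emph{$\Hom_{\leq 0}$-configuration} when:
\begin{enumerate}[(H1)]
\item $|\T|=n$, and $\Hom(X,X[1])=0$ for each $X\in\T$;
\item $\T$ is Hom-free in $\D$;
\item $\Hom(X,Y[k])=0$ for all $X,Y\in\T$ and $k<0$;
\item $\T$ has an ordering $X_1,\ldots,X_n$ with $\Hom(X_i,X_j[k])=0$ for all
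$i<j$ and $k\in\ZZZ$.
\end{enumerate}
\end{definition}

The subcategory $\D^{(\geq 0)-}_{\leq 1}$ is additively generated by the
indecomposables of degree $0$ or $1$, with the modules $P_i$ left out. By (F2),
its set of indecomposables is $\tau^{-1}\E$.

\begin{thm}\label{BRTconf}
The map $\T\mapsto\tau^{-1}\T$ is a bijection from the Hom-configurations in
$\C$ to the $\Hom_{\leq 0}$-configurations in $\D^{(\geq 0)-}_{\leq 1}$.
\end{thm}

\begin{proof}
Conditions (H1)--(H4) are invariant under $\tau$. We must therefore show that a
subset $\T=\A\cup\B[1]$ of $\E$ satisfies them exactly when it is a
Hom-configuration. For degree reasons, (H3) is automatic when $k\leq-2$ or
$X=Y$. Hence, by \eqref{homC}, (H2) and (H3) together say that $\T$ is Hom-free
in $\C$. In that case $(\A,\B)$ is exceptional, which gives the vanishing in
(H4). The vanishing in (H1) always holds, by (F3). So (H1)--(H4) say that $\T$
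is Hom-free in $\C$ and has $n$ elements, and Proposition \ref{structure}
applies.
\end{proof}

\section{Positive noncrossing partitions}\label{secpositive}

For an indecomposable module $M$, let $t_M(x)=x-(x,\dv M)\dv M$. By (F4), these
are exactly the reflections of the Weyl group $W_Q$, and the $s_i=t_{S_i}$ are
its simple reflections. Number the vertices so that each arrow points to the
smaller of its ends. Then $(S_1,\ldots,S_n)$ is exceptional, and
$c=s_1\cdots s_n$ is the Coxeter element adapted to $Q$. Let $l_T(w)$ be the
least number of reflections whose product is $w$.

\begin{definition}
An element $u\in W_Q$ is a \emph{noncrossing partition} if
$l_T(u)+l_T(u^{-1}c)=l_T(c)$. It is \emph{positive} if, in addition, there is no
$i$ such that $u$ lies in the subgroup $W^{(i)}=\langle s_k\mid k\neq i\rangle$.
\end{definition}

Let $E=(E_1,\ldots,E_r)$ be any sequence of indecomposable modules. Write
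$\beta_i=\dv E_i$, let $V_E$ be the span of the $\beta_i$, and put
$t_E=t_{E_1}\cdots t_{E_r}$. We call $E$ \emph{independent} if the $\beta_i$ are
linearly independent. In that case define a bilinear form $b_E$ on $V_E$ by
\[
b_E(\beta_j,\beta_i)=
\begin{cases}
(\beta_j,\beta_i)&\text{if }j>i,\\
1&\text{if }j=i,\\
0&\text{if }j<i.
\end{cases}
\]
It is nondegenerate, having a unitriangular matrix. By \eqref{euler}, \emph{an
independent sequence $E$ is exceptional if and only if $b_E$ is the restriction
of $\langle-,-\rangle$ to $V_E$}.

\begin{lemma}\label{wall}
We have $(1-t_E)V\subseteq V_E$, with equality if $E$ is independent. Two
independent sequences $E,E'$ satisfy $t_E=t_{E'}$ if and only if $V_E=V_{E'}$
and $b_E=b_{E'}$.
\end{lemma}

\begin{proof}
For $x\in V$, put $x_j=t_{E_{j+1}}\cdots t_{E_r}x$ and $a_j=(x_j,\beta_j)$. Then
$x_r=x$ and $x_{j-1}=x_j-a_j\beta_j$, so
\[
x=x_i+\sum_{j>i}a_j\beta_j\qquad(0\leq i\leq r).
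\]
The case $i=0$ says that $(1-t_E)x=\sum_ja_j\beta_j\in V_E$. For $i\geq1$,
pairing with $\beta_i$ gives $(x,\beta_i)=a_i+\sum_{j>i}a_j(\beta_j,\beta_i)$.
When $E$ is independent, this means that
\begin{equation}\label{wallform}
b_E\bigl((1-t_E)x,y\bigr)=(x,y)\qquad(x\in V,\ y\in V_E).
\end{equation}
Taking $x=y$ and using positive definiteness, we see that $1-t_E$ is injective
on $V_E$. Hence $(1-t_E)V=V_E$. So $t_E$ determines $V_E$, and then $b_E$ by
\eqref{wallform}. Conversely, $V_E$ and the nondegenerate form $b_E$ determine
$(1-t_E)x$ by \eqref{wallform}.
\end{proof}

\begin{cor}\label{reflections}
\begin{enumerate}
\item Exceptional sequences $E,E'$ satisfy $t_E=t_{E'}$ if and only if
$V_E=V_{E'}$.
\item The noncrossing partitions are the elements $t_{E_1}\cdots t_{E_r}$, where
$(E_1,\ldots,E_n)$ is exceptional and $0\leq r\leq n$.
\item An exceptional sequence $E$ is sincere if and only if $t_E$ lies in no
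$W^{(i)}$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) This is Lemma \ref{wall}, since $b_E$ and $b_{E'}$ are restrictions of
$\langle-,-\rangle$.

(2) Applied to $(S_1,\ldots,S_n)$, the lemma gives $(1-c)V=V$. So $t_E=c$ forces
$V_E=V$. It follows that $l_T(c)=n$, and that a sequence of length $n$ with
product $c$ is independent. By the lemma, an independent sequence $E$ of length
$n$ has product $c$ exactly when $b_E=\langle-,-\rangle$, that is, when it is
exceptional. Finally, the noncrossing partitions are by definition the products
of initial segments of shortest reflection factorizations of $c$.

(3) Let $V^{(i)}$ be the span of the $\dv S_k$ with $k\neq i$. If
$t_E\in W^{(i)}$, then $V_E=(1-t_E)V\subseteq V^{(i)}$ by the lemma, so $E$ is
not sincere. If $E$ is not sincere, all the $\beta_j$ lie in some $V^{(i)}$. The
reflection in a root lying in $V^{(i)}$ belongs to $W^{(i)}$
\cite[Section 1.10]{Humphreys}, so $t_E\in W^{(i)}$.
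\end{proof}

Recall that a Hom-free set of modules $\A$ is regarded as an exceptional
sequence, so that $t_\A$ and $V_\A$ are defined.

\begin{thm}\label{noncrossing}
The map $\A\mapsto t_\A$ is a bijection from the sincere Hom-free sets of
modules to the positive noncrossing partitions of $W_Q$.
\end{thm}

\begin{proof}
Let $\A$ be sincere and Hom-free. By Theorem \ref{sincere} and Proposition
\ref{structure}, $(\A,\simp\A^\perp)$ is an exceptional sequence of length $n$.
So $t_\A$ is a positive noncrossing partition, by Corollary \ref{reflections}
(2) and (3).

The element $t_\A$ determines $V_\A$. By \eqref{euler}, an indecomposable module
$N$ lies in $\A^\perp$ exactly when $\langle V_\A,\dv N\rangle=0$. So $t_\A$
determines $\A^\perp$, and hence $\A$ by Theorem \ref{sincere}. This proves
injectivity.

Now let $u$ be a positive noncrossing partition. Write $u=t_E$, where
$E=(E_1,\ldots,E_r)$ is an initial segment of an exceptional sequence
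$(E_1,\ldots,E_n)$. Put $\U={}^\perp\{E_{r+1},\ldots,E_n\}$ and $\A=\simp\U$.
Composition series in $\U$ show that $V_\A$ is the span of the dimension vectors
of all objects of $\U$. Therefore
\[
V_E\subseteq V_\A\subseteq
\{x\in V\mid\langle x,\dv E_j\rangle=0\text{ for all }j>r\}.
\]
The form $\langle-,-\rangle$ is nondegenerate, so both outer spaces have
dimension $r$, and $V_\A=V_E$. By Corollary \ref{reflections} (1) and (3),
$t_\A=u$ and $\A$ is sincere.
\end{proof}

Theorems \ref{tool}, \ref{sincere}, \ref{BRTconf} and \ref{noncrossing} together
prove Theorem \ref{main}.

\begin{ex}
Take $Q\colon 3\to2\to1$, and name each indecomposable module by its support.
Identify $W_Q$ with the symmetric group on four letters by $s_i=(i\ \,i{+}1)$,
so that $c=(1\,2\,3\,4)$. The bijections are as follows.
\[
\begin{array}{c|c|c}
\A&\A\cup(\simp\A^\perp)[1]&t_\A\\ \hline
\{1,2,3\}&\{1,2,3\}&(1\,2\,3\,4)\\
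\{1,23\}&\{1,23,2[1]\}&(1\,2\,4)\\
\{12,3\}&\{12,3,1[1]\}&(1\,3\,4)\\
\{2,123\}&\{2,123,12[1]\}&(1\,4)(2\,3)\\
\{123\}&\{123,1[1],2[1]\}&(1\,4)
\end{array}
\]
\end{ex}

\end{document}
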